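\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\s}{\mathfrak{S}_n}
\newcommand{\I}{\mathcal{I}}

\title{Small cycles of a product of invariant random permutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kammoun and Ma\"ida proved that the small cycle counts of a product of independent conjugation invariant permutations converge to independent Poisson variables, provided that two of the factors have few fixed points and few cycles of length $2$. We give a short elementary proof. The Cauchy--Schwarz inequality reduces all joint moments, for any number of factors, to one upper bound on a single permutation. The proof also shows that the other factors need be neither invariant nor independent of each other.
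\end{abstract}

\section{Introduction and main results}

Throughout, $\s$ is the symmetric group on $[n]:=\{1,\dots,n\}$, $\#_d\,\sigma$ counts the cycles of length $d$ in $\sigma$, and $(t)_a:=t(t-1)\cdots(t-a+1)$, with $(t)_0=1$. A random permutation $\sigma$ is \emph{conjugation invariant} if $g^{-1}\sigma g$ has the law of $\sigma$ for every $g\in\s$. We write $\eta_k:=(\xi_1,\dots,\xi_k)$, where the $\xi_d$ are independent Poisson variables with $\E(\xi_d)=1/d$.

The reference point is the classical limit theorem for the uniform law.

\begin{theorem}[see e.g.\ \cite{ABT}]\label{thm:uniform}
Let $\sigma_n$ be uniform on $\s$. For every $k\ge1$,
\[
(\#_1\,\sigma_n,\dots,\#_k\,\sigma_n)\xrightarrow[n\to\infty]{d}\eta_k .
\]
\end{theorem}

Kammoun and Ma\"ida showed that many products of non-uniform permutations have the same limit. The purpose of this note is to give a simpler proof of their theorem, which reads as follows.

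\begin{theorem}[{\cite[Theorem 2]{KM20}}]\label{thm:main}
Fix $m\ge2$ and, for each $n\ge 1$, let $\sigma^1_n,\dots,\sigma^m_n$ be random elements of $\s$. Suppose that
\begin{itemize}
\item[$(H_1)$] for each $n$, the permutations $\sigma^1_n,\dots,\sigma^m_n$ are independent;
\item[$(H_2)$] for each $n$, all of them, with at most one exception, are conjugation invariant;
\end{itemize}
and that there are two indices $i<j$ such that, for $\ell\in\{i,j\}$,
\begin{itemize}
\item[$(H_3)$] $\displaystyle\lim_{n\to\infty}\E\bigl((\#_1\,\sigma^\ell_n/\sqrt n)^k\bigr)=0$ for every $k\ge1$;
\item[$(H_4)$] $\displaystyle\lim_{n\to\infty}\E(\#_2\,\sigma^\ell_n)/n=0$.
\end{itemize}
Then the product $\omega_n:=\sigma^1_n\cdots\sigma^m_n$ satisfies, for every $k\ge1$,
\begin{equation}\label{eq:limit}
(\#_1\,\omega_n,\dots,\#_k\,\omega_n)\xrightarrow[n\to\infty]{d}\eta_k .
\end{equation}
\end{theorem}

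The proof in \cite{KM20} starts with $m=2$. It encodes cycles of the product by pairs of graphs, sorts these pairs into cases, and estimates the dominant ones from above and from below. Larger $m$ is reached by an induction, which requires a second analysis of the same kind. The extension to general words in \cite{KM22} develops this method with coloured graphs.

We also use moments, but we separate the two good factors before counting anything. What is left is an upper bound involving one permutation. Pairs of graphs, lower bounds and the induction on $m$ all disappear, and Theorem~\ref{thm:uniform} is not needed to identify the limit. Since the other factors play no role, we obtain the following statement, from which Theorem~\ref{thm:main} follows at once.

\begin{proposition}\label{prop}
Let $\sigma_n$ and $\rho_n$ be conjugation invariant random elements of $\s$, both satisfying the limits in $H_3$ and $H_4$. Let $(\alpha_n,\beta_n,\gamma_n)$ be a random triple in $\s^3$ with an arbitrary law, and suppose that $\sigma_n$, $\rho_n$ and this triple are independent. Then \eqref{eq:limit} holds for $\omega_n:=\alpha_n\sigma_n\beta_n\rho_n\gamma_n$, with convergence of all joint moments.
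\end{proposition}

Other methods have been applied to related questions. Diaconis, Evans and Graham \cite{DEG} used Stein's method for the fixed points of a product of two independent uniform elements of one conjugacy class, with boundedly many fixed points and $2$-cycles. Fulman \cite{Ful} and Arcona \cite{Arc} computed moments of cycle counts of certain products by representation theory. Closest to this note is the work of Teyssier \cite[Theorem 2.5 and Corollary 2.6]{Tey}. He used the Murnaghan--Nakayama rule to bound finite-level characters at permutations with $o(\sqrt n)$ fixed points and $o(n)$ cycles of length $2$, and suggested that these bounds, combined with Arcona's arguments, would recover the result of \cite{KM20}. Lemma~\ref{lem:one} below is an elementary counterpart of his bounds. We use no representation theory.

Both steps of our proof have precedents. Lemma~\ref{lem:cs} adapts the standard passage from $L^2$ to pointwise estimates for Markov chains \cite[Chapter 4]{LP}; the principle that distances to uniformity on tuples multiply under composition also appears in \cite{KNR}. The bound \eqref{eq:q} is a variant of \cite[Lemmas 10--12]{KM20}, and the underlying decomposition into paths and cycles is used systematically in \cite{HR}. The only result that we use without proof is the method of moments.

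\section{Proof of results}

We first restate the goal in terms of tuples. The method of moments for Poisson limits \cite[Theorem 6.10]{JLR} says that \eqref{eq:limit} holds as soon as, for all integers $a_1,\dots,a_k\ge0$, not all zero,
\begin{equation}\label{eq:moments}
\lim_{n\to\infty}\E\Bigl(\prod_{d=1}^k(\#_d\,\omega_n)_{a_d}\Bigr)=\prod_{d=1}^k d^{-a_d}.
\end{equation}
The right-hand sides are the factorial moments of $\eta_k$, so by linearity \eqref{eq:moments} also gives the convergence of all joint moments.

For $1\le r\le n$, let $\I$ be the set of $r$-tuples of distinct elements of $[n]$, and let $N:=(n)_r$ be its cardinality. For $x\in\I$, $\omega\in\s$ and $\tau\in\mathfrak S_r$, set
\[
\omega x:=(\omega(x_1),\dots,\omega(x_r)),\qquad x^\tau:=(x_{\tau(1)},\dots,x_{\tau(r)}).
\]
Both $x\mapsto\omega x$ and $x\mapsto x^\tau$ are bijections of $\I$. The equation $\omega x=x^\tau$ says that the injection $u\mapsto x_u$ carries the cycles of $\tau$ onto distinct cycles of $\omega$ of the same lengths, respecting their cyclic orders. One $d$-cycle can be carried onto another in $d$ ways. Hence, if $\tau$ has $a_d$ cycles of length $d$ for each $d$,
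\begin{equation}\label{eq:X}
X_\tau(\omega):=\operatorname{card}\{x\in\I:\ \omega x=x^\tau\}=\prod_{d}d^{a_d}\,(\#_d\,\omega)_{a_d}.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{eq:goal}\tag{$*$}
\lim_{n\to\infty}\E\bigl(X_\tau(\omega_n)\bigr)=1\qquad\text{for every $r\ge1$ and every $\tau\in\mathfrak S_r$.}
\end{equation}

\subsection{Preliminary results}

For a random element $\sigma$ of $\s$, the $N^2$ numbers $\p(\sigma x=y)$, $x,y\in\I$, have sum $N$. We measure how far they are from being equal by
\begin{equation}\label{eq:Delta}
\Delta_r(\sigma):=\sum_{x,y\in\I}\Bigl(\p(\sigma x=y)-\frac1N\Bigr)^2=\sum_{x,y\in\I}\p(\sigma x=y)^2-1 .
\end{equation}
Multiplying $\sigma$ on either side by a fixed permutation only rearranges these numbers, so
\begin{equation}\label{eq:translate}
\Delta_r(g\sigma h)=\Delta_r(\sigma)\qquad\text{for all }g,h\in\s .
\end{equation}

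The first lemma separates two factors. It does not require conjugation invariance.

\begin{lemma}\label{lem:cs}
If $\sigma$ and $\rho$ are independent random elements of $\s$, then for every $\tau\in\mathfrak S_r$,
\[
\bigl|\E\bigl(X_\tau(\sigma\rho)\bigr)-1\bigr|\le\sqrt{\Delta_r(\sigma)\,\Delta_r(\rho)} .
\]
\end{lemma}

\begin{proof}
Summing over the value $y$ of $\rho x$ and using independence, we get
\begin{align*}
\E\bigl(X_\tau(\sigma\rho)\bigr)-1
&=\sum_{x,y\in\I}\p(\rho x=y)\,\p(\sigma y=x^\tau)-1\\
&=\sum_{x,y\in\I}\Bigl(\p(\rho x=y)-\frac1N\Bigr)\Bigl(\p(\sigma y=x^\tau)-\frac1N\Bigr),
\end{align*}
because each of the two arrays of probabilities has sum $N$. As $(x,y)\mapsto(y,x^\tau)$ is a bijection of $\I^2$, the Cauchy--Schwarz inequality gives the result.
\end{proof}

The second lemma bounds $\Delta_r(\sigma)$ in terms of the random variable
\[
Z(\sigma):=\frac{\#_1\,\sigma}{\sqrt n}+\frac{2\,\#_2\,\sigma}{n}+\frac1{\sqrt n}.
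\]
This variable is chosen so that the number of points lying on $d$-cycles of $\sigma$ satisfies
\begin{equation}\label{eq:points}
d\,\#_d\,\sigma\le n^{d/2}Z(\sigma)\qquad\text{for every }d\ge1 .
\end{equation}
Indeed, the first two terms of $Z(\sigma)$ account for $d=1$ and $d=2$, and the third for $d\ge3$, since $d\,\#_d\,\sigma\le n$.

\begin{lemma}\label{lem:one}
If $\sigma$ is a conjugation invariant random element of $\s$ and $n>2r$, then
\[
1+\Delta_r(\sigma)\le\kappa^2\,(1+r\cdot r!\,M^2),
\quad\text{where}\quad
\kappa:=\Bigl(1-\frac{2r}n\Bigr)^{-2r},\quad M:=\max_{1\le c\le r}\E\bigl(Z(\sigma)^c\bigr).
\]
\end{lemma}

\begin{proof}
By conjugation invariance, $\sum_y\p(\sigma x=y)^2$ does not depend on $x$. Taking $x=(1,\dots,r)$ and using $N\le n^r$, we find
\begin{equation}\label{eq:row}
1+\Delta_r(\sigma)\le n^r\sum_{y\in\I}q(y)^2,\qquad q(y):=\p\bigl(\sigma(1)=y_1,\dots,\sigma(r)=y_r\bigr).
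\end{equation}

Fix $y\in\I$. The $r$ arrows $u\to y_u$, $u\in[r]$, split $V:=[r]\cup\{y_1,\dots,y_r\}$ into disjoint directed paths and cycles, a loop being a cycle of length $1$. Say that there are $p$ paths, and $c$ cycles of total length $s$. Then $V$ has $r+p\le2r$ elements. Let $\pi$ be uniform on $\s$ and independent of $\sigma$. Since $\pi^{-1}\sigma\pi$ has the law of $\sigma$,
\[
q(y)=\p\bigl(\sigma(\pi(u))=\pi(y_u)\text{ for all }u\in[r]\bigr).
\]
Given $\sigma$, the restriction of $\pi$ to $V$ is uniform among $(n)_{r+p}\ge n^{r+p}/\kappa$ injections. An injection satisfying these $r$ equations is determined by its values at the first vertex of each path and at one chosen vertex of each cycle. There are at most $n$ choices for each path. A vertex of a $d$-cycle must be sent into a $d$-cycle of $\sigma$, which leaves at most $n^{d/2}Z(\sigma)$ choices by \eqref{eq:points}. So at most $n^{p+s/2}Z(\sigma)^c$ injections qualify, and
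\begin{equation}\label{eq:q}
q(y)\le\kappa\,n^{s/2-r}\,\E\bigl(Z(\sigma)^c\bigr).
\end{equation}
The last expectation equals $1$ if $s=0$, and is at most $M$ otherwise.

The vertices on the cycles form a subset of $[r]$ of size $s$ that is permuted by $u\mapsto y_u$. Hence at most $\binom rs s!\,n^{r-s}=(r)_s\,n^{r-s}$ tuples $y$ have a given value of $s$. When \eqref{eq:q} is inserted in \eqref{eq:row}, the powers of $n$ cancel, as $n^r\,n^{r-s}\,n^{s-2r}=1$, and we are left with
\[
1+\Delta_r(\sigma)\le\kappa^2\Bigl(1+\sum_{s=1}^r(r)_s\,M^2\Bigr)\le\kappa^2\,(1+r\cdot r!\,M^2).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

\begin{proof}
Fix $r\ge1$ and $\tau\in\mathfrak S_r$. Each of the three terms of $Z(\sigma_n)$ tends to $0$ in $L^c$ for every integer $c\ge1$: the first by $H_3$, the second by $H_4$ because it lies in $[0,1]$, and the third trivially. Thus $M\to0$ and $\kappa\to1$ in Lemma~\ref{lem:one}. Since $\Delta_r\ge0$, this gives $\Delta_r(\sigma_n)\to0$, and likewise $\Delta_r(\rho_n)\to0$.

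Now condition on $(\alpha_n,\beta_n,\gamma_n)$, which does not change the joint law of $(\sigma_n,\rho_n)$, and apply Lemma~\ref{lem:cs} to $\alpha_n\sigma_n\beta_n$ and $\rho_n\gamma_n$. By \eqref{eq:translate}, the bound obtained does not depend on the value of the triple. Averaging over this value, we get
\begin{equation}\label{eq:final}
\bigl|\E\bigl(X_\tau(\omega_n)\bigr)-1\bigr|\le\sqrt{\Delta_r(\sigma_n)\,\Delta_r(\rho_n)} .
\end{equation}
The right-hand side tends to $0$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
As observed in \cite{KM20}, the exception in $H_2$ can be removed by conjugating all the factors by the same independent uniform permutation $\pi$. This changes the cycle counts neither of the factors nor of their product, and it makes the exceptional factor conjugation invariant. Conditionally on $\pi$ and on the exceptional factor, the other conjugated factors have their original joint law. So the $m$ new factors are independent and all conjugation invariant.

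It remains to apply Proposition~\ref{prop} with $\sigma_n=\sigma^i_n$, $\rho_n=\sigma^j_n$ and
\[
\alpha_n=\sigma^1_n\cdots\sigma^{i-1}_n,\qquad
\beta_n=\sigma^{i+1}_n\cdots\sigma^{j-1}_n,\qquad
\gamma_n=\sigma^{j+1}_n\cdots\sigma^m_n,
\]
an empty product being the identity.
\end{proof}

\section{Further discussion}

We close with what the two lemmas say about the hypotheses $H_3$ and $H_4$. We keep the independence and invariance assumptions of Proposition~\ref{prop}, under which \eqref{eq:final} always holds.

\begin{itemize}
\item For two factors with the same law, $H_3$ and $H_4$ are necessary for the convergence of moments; compare \cite[Section 3]{KM20}. Indeed, suppose that $\rho_n$ has the law of $\sigma_n$. A permutation is conjugate to its inverse, so $\sigma_n^{-1}$ has this law too, and \eqref{eq:X} and \eqref{eq:Delta} give
\[
\E\bigl((\#_1(\sigma_n\rho_n))_r\bigr)=\sum_{x\in\I}\p(\rho_nx=\sigma_n^{-1}x)=1+\Delta_r(\sigma_n).
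\]
If the moments of $\#_1(\sigma_n\rho_n)$ tend to those of $\xi_1$, then $\Delta_r(\sigma_n)\to0$ for all $r$. Since $\Delta_r(\mathrm{id})=N-1\le n^r$, Lemma~\ref{lem:cs} with $\rho=\mathrm{id}$ gives $\E(X_\tau(\sigma_n))=o(n^{r/2})$. For $\tau=\mathrm{id}$ this reads $\E((\#_1\,\sigma_n)_r)=o(n^{r/2})$ for all $r\ge1$, which implies $H_3$. For the transposition of $\mathfrak S_2$ it is $H_4$.

\item For factors with different laws, \eqref{eq:final} only needs the product $\Delta_r(\sigma_n)\Delta_r(\rho_n)$ to tend to $0$. We always have $Z(\sigma_n)\le\#_1\,\sigma_n/\sqrt n+2$, so by Lemma~\ref{lem:one}, $\Delta_r(\sigma_n)$ stays bounded if each moment of $\#_1\,\sigma_n/\sqrt n$ does. In that case it is enough that $\rho_n$ satisfy $H_3$ and $H_4$. This proves the sufficient condition stated at the end of \cite{KM20}. For even $n$, it allows $\sigma_n$ to be a uniform involution without fixed points, as in the random surfaces of \cite{BCP}.

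\item For convergence in distribution alone, it suffices that $\#_1/\sqrt n$ and $\#_2/n$ tend to $0$ in probability for both $\sigma_n$ and $\rho_n$, a weakening that also appears in \cite{KM22}. To see this, replace $\sigma_n$ by an independent uniform $n$-cycle on the event $\{\#_1\,\sigma_n>\sqrt n\}$, and do the same for $\rho_n$. The new factors are conjugation invariant and satisfy $H_3$ and $H_4$ by bounded convergence, while $\omega_n$ is modified with probability tending to $0$.
\end{itemize}

\end{document}
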